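\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ug}{\mathcal U(\mathfrak g_c)}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Hua operators and Poisson integrals on line bundles over bounded symmetric domains, for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
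\maketitle

\begin{abstract}
Let $\cD=G/K$ be any irreducible bounded symmetric domain. For every homogeneous line bundle over $\cD$ and every spectral parameter, we characterize the Poisson integrals of hyperfunctions on the Shilov boundary by an explicit finite system of differential equations. It consists of a Hua system and, where the Poisson transform is not injective, one or two families of higher Cauchy--Riemann equations. We also represent all solutions of the Hua system alone, by Poisson integrals with logarithmic kernels. On two series of non-tube domains our Hua system has order greater than three, and we show that this order cannot be lowered.
\end{abstract}

\section{Introduction and main results}

Let $\cD=G/K$ be an irreducible bounded symmetric domain, $S=G/P_\Xi$ its Shilov boundary, and $E_\nu$, $\nu\in\Z$, the homogeneous line bundles over $\cD$. For $\cD$ of tube type, Boussejra \cite[Theorem 1.1]{B} describes the image of the Poisson transform $P_{\lambda,\nu}$ as an eigenspace of the Hua operator $\cH_{\mathfrak q}$, under two non-integrality conditions on $(\lambda,\nu)$. Here we determine the image without any condition on $(\lambda,\nu)$ and without the tube type hypothesis.

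We need some notation, which is completed in Section 2. Realize $\cD$ in the Jordan triple $V=\mathfrak p_+$, of rank $r$ and multiplicities $m,b$. Write $(\cdot|\cdot)$ for its inner product, $D(u,v)$ and $Q(u)$ for its Jordan operators, and $h(z,w)$ for its Jordan polynomial. Put
$$
\eta=\frac{\dim V}{r},\qquad \alpha=\frac{\lambda+\eta+\nu}{2},\qquad \beta=\frac{\lambda+\eta-\nu}{2}.
$$
Once the bundles are trivialized, the Poisson transform of a hyperfunction $f\in\cB(S)$ reads (\cite{B,Ko,KZ2})
\begin{equation}\label{poisson}
P_{\lambda,\nu}f(z)=\int_S P_{\lambda,\nu}(z,u)f(u)\,du,\qquad
P_{\lambda,\nu}(z,u)=\frac{h(z,z)^\beta}{h(z,u)^{\alpha}\,h(u,z)^{\beta}}.
\end{equation}

The study of its image began with Hua \cite{H}. The harmonic case was settled by Johnson--Kor\'anyi \cite{JK} and Lassalle \cite{La} for tube domains, and by Berline--Vergne \cite{BV}, with third order operators, for the others. Generic $\lambda$ was treated by Shimeno \cite{Sh} and Koufany--Zhang \cite{KZ1}, and line bundles in \cite{B,KZ2,OS}. These explicit characterizations concern parameters at which the transform is injective. See also \cite{EO} for line bundles over non-tube domains.

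Let $R$ be the algebra of polynomials in $u,\bar u$ on $V$. For $\phi\in R$, let $\phi(\partial)$ be obtained by substituting $\partial/\partial z_i$ for $\bar u_i$ and $\partial/\partial\bar z_i$ for $u_i$, in orthonormal coordinates. Let $\delta(g,z)$ be the $p$-th root of the Jacobian of $g$, where $p$ is the genus. For $F\in C^\infty(\cD)$ and $g\in G$ set
\begin{equation}\label{Hphi}
\cH_\phi F(g)=\phi(\partial)\big[h(z,z)^{-\beta}\delta(g,z)^\nu F(gz)\big]_{z=0}.
\end{equation}
The \emph{Hua system} is the system $\cH_\phi F=0$, where $\phi$ runs through the entries of the following expressions. We call these entries the \emph{Hua polynomials}.

\medskip\noindent
\textbf{(T)} \emph{Tube type:} $D(u,u)-2\alpha\beta$.

\medskip\noindent
\textbf{(I)} \emph{Matrices of size $r\times(r+b)$, $b\ge1$:} $uu^*-\alpha\beta$. If $b\le r-2$, add the minors of order $b+1$ of $u^*u-x$, with each power $x^s$ replaced by $(\alpha-b)_s(\beta-b)_s$.

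\medskip\noindent
\textbf{(II), (V)} \emph{Skew matrices of size $2r+1\ge5$, and the exceptional domain of dimension $16$:} with $N_uv=(u|v)u-Q(u)v$,
\begin{gather*}
(u|u)-r\alpha\beta,\\
N_uu-(r-1)\alpha(\beta-\tfrac m2)\,u,\qquad
\overline{N_uu}-(r-1)(\alpha-\tfrac m2)\beta\,\bar u .
\end{gather*}
If $r\ge3$, add
$$
N_u^2-(\alpha-2)(\beta-2)\big[(r-2)(\,\cdot\,|u)u+D(u,u)-\alpha\beta\big].
$$

This list covers all irreducible domains. In case (T) the Hua system is the eigenvalue equation for $\cH_{\mathfrak q}$ studied in \cite{B}; see Remark \ref{compare}.

Let $\cP_{\bk}$ be the irreducible $K$-module of holomorphic polynomials attached to a partition $\bk$. Call $s\in\C$ \emph{singular} if
$$
s=\tfrac m2(j-1)-k\quad\text{for some integers } 1\le j\le r,\ k\ge0 .
$$
In that case take the least possible $j$, and let $\bk(s)$ be the partition with $j$ parts equal to $k+1$. The \emph{Cauchy--Riemann equations} are
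\begin{equation}\label{CR}
\begin{aligned}
\cH_{\bar\phi}F&=0\quad(\phi\in\cP_{\bk(\alpha)}) &&\text{if $\alpha$ is singular},\\
\cH_{\phi}F&=0\quad(\phi\in\cP_{\bk(\beta)}) &&\text{if $\beta$ is singular}.
\end{aligned}
\end{equation}

\begin{theorem}\label{main}
Let $\cD$ be any irreducible bounded symmetric domain, $\lambda\in\C$ and $\nu\in\Z$. Then $P_{\lambda,\nu}(\cB(S))$ is the space of $C^\infty$-sections of $E_\nu$ that satisfy the Hua system and the equations \eqref{CR}.
\end{theorem}

To describe the solutions of the Hua system alone, expand $P_{\lambda+2t,\nu}=\sum_j t^jP^{(j)}$, so that
$$
P^{(j)}f(z)=\frac1{j!}\int_SP_{\lambda,\nu}(z,u)\Big(\log\frac{h(z,z)}{|h(z,u)|^2}\Big)^jf(u)\,du .
$$
Put $\cB^j=\bigcap_{i<j}\ker P^{(i)}$. Let $f_j$ be the orthogonal projection of $f$ on $\cB^j\ominus\cB^{j+1}$, taken in each $K$-isotypic component of $L^2(S)$.

\begin{theorem}\label{logs}
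For all $\cD$, $\lambda$ and $\nu$ as above, $\cB^{2r+1}=0$, and
$$
f\longmapsto\sum_{j=0}^{2r}P^{(j)}f_j
$$
is a $K$-equivariant bijection from $\cB(S)$ onto the space of solutions of the Hua system.
\end{theorem}

On the disc with $\alpha=\beta=0$, for instance, the Poisson integrals are the constants, and the first power of the logarithm supplies the remaining harmonic functions.

The proofs do not use boundary values on the Furstenberg boundary. We first show that an operator $\cH_\phi$ kills all Poisson integrals exactly when a rescaling of $\phi$ vanishes on $S$. Then we find generators for the leading forms of the polynomials vanishing on $S$ (Theorem \ref{leading}), which is the main step. This gives generators of the annihilator of the Poisson kernel at every parameter. A globalization theorem of Schmid finally produces the hyperfunction.

\subsection{Consequences}

\begin{corollary}\label{bij}
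The kernel of $P_{\lambda,\nu}$ is the annihilator of the products $\bar\phi\psi$ with $\phi\in\cP_\bk$, $\psi\in\cP_\bl$ and $(\alpha)_\bk(\beta)_\bl\neq0$. The following are equivalent: $P_{\lambda,\nu}$ is injective; it maps onto the solutions of the Hua system; neither $\alpha$ nor $\beta$ is singular.
\end{corollary}

\begin{remark}\rm
As printed, conditions (1.3) and (1.4) of \cite{B} admit some singular parameters. On the disc they allow $\nu\ge2$, $\lambda=\nu-1$, where the Poisson kernel is $(1-z\bar u)^{-\nu}$ and all Poisson integrals are holomorphic. At such points Theorem \ref{main} also corrects the statement of \cite{B}.
\end{remark}

In case (I), the second order equations suffice for generic parameters \cite{KZ2}. We do not list all the parameters at which our equations of highest order can be dropped. We do show that their order is unavoidable.

\begin{corollary}\label{order}
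Let $\nu=0$, and suppose that one of the following holds:

(i) $\cD$ is of type {\rm(I)}, $1\le b\le r-2$, $\alpha=\beta=b+1$ and $d=2b+2$;

(ii) $\cD$ is of type {\rm(II)}, $r\ge3$, $\alpha=\beta=2r-2$ and $d=4$.

\noindent Then $P_{\lambda,0}(\cB(S))$ is not the solution space of any system of linear differential equations of order less than $d$.
\end{corollary}

Two further works are close to ours. For the trivial bundle and every parameter, Oshima and Shimeno \cite[Section 2]{OS} show that the image of a Poisson transform is the solution space of its whole annihilator in $\Ug$. What Theorem \ref{main} adds, for the Shilov boundary, is an explicit finite set of generators valid for all $(\lambda,\nu)$. Chen and Liu \cite{CL} apply the Faraut--Kor\'anyi expansion to \eqref{poisson}, as we do, in a study of boundary regularity. At certain exceptional parameters they find covariant equations that Poisson integrals must satisfy.

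Sections 2 and 3 collect notation and the results that we quote. Section 4 treats the operators $\cH_\phi$. Sections 5, 6 and 7 prove the two theorems and Corollary \ref{bij}, and Section 8 proves Corollary \ref{order}.

\section{Preliminaries and notations}

References for this section are \cite{FK,Lo}. We take for $G$ the connected real form of the simply connected group $G_c$. Then $\delta(g,z)$ is single valued, and
\begin{equation}\label{hcov}
h(gz,gw)=\delta(g,z)h(z,w)\overline{\delta(g,w)}.
\end{equation}
The triple product $D(u,v)w$ is antilinear in $v$, and $Q(u)v=\frac12D(u,v)u$. Minimal tripotents have norm one. We have $\eta=1+b+\frac m2(r-1)$, and $\sum_iD(e_i,e_i)=p$ for an orthonormal basis $(e_i)$. Tube type means $b=0$, and then $p=2\eta$. The boundary $S$ is the set of maximal tripotents. On $S$,
\begin{equation}\label{onS}
(u|u)=r,\qquad Q(u)u=u,\qquad 1-D(u,u)+Q(u)^2=0,
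\end{equation}
and in the tube case $D(u,u)=2$.

The holomorphic polynomials decompose without multiplicity as $\cP=\bigoplus\cP_\bk$, over the partitions with at most $r$ parts. Put $(s)_\bk=\prod_j(s-\frac m2(j-1))_{k_j}$. If $K_\bk$ is the Fischer reproducing kernel of $\cP_\bk$, the Faraut--Kor\'anyi formula \cite{FK} states that
\begin{equation}\label{FK}
e^{(z|w)}=\sum_\bk K_\bk(z,w),\qquad h(z,w)^{-s}=\sum_\bk(s)_\bk K_\bk(z,w).
\end{equation}
From the definitions, $(s)_\bk=0$ if and only if $s$ is singular and $\bk\supset\bk(s)$. By \cite[Theorem 3.5]{U}, the ideal generated by $\cP_\bl$ is $\bigoplus_{\bk\supset\bl}\cP_\bk$. Hence, for singular $s$,
\begin{equation}\label{ideal}
\cP\cdot\cP_{\bk(s)}=\bigoplus_{(s)_\bk=0}\cP_\bk .
\end{equation}

Write $R=\bigoplus R_{\bk,\bl}$ with $R_{\bk,\bl}=\overline{\cP_\bk}\otimes\cP_\bl$. Put $R^{i,j}=R_{1^i,1^j}$, where $1^i$ has $i$ parts equal to $1$. The space $\cP_{1^j}$ is spanned by the minors of order $j$ in case (I), and by the Pfaffians of order $2j$ in case (II). The entries of $N_u$ are quadratic and vanish at minimal tripotents, so they belong to $\cP_{1^2}$.

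Let $I\subset R$ be the ideal of polynomials vanishing on $S$. Then $R/I$ is the space of $K$-finite functions on $S$. Let $I_0$ be the ideal spanned by the leading forms (the homogeneous parts of highest degree) of the elements of $I$.

The Cartan component of $R_{\bk,\bl}$ does not vanish on $S$. Indeed, its highest weight vector is a product $\bar\phi\psi$, neither factor vanishes identically on the Shilov boundary, and $S$ is a connected analytic manifold.

\section{Globalizations and standard monomials}

We quote two theorems. The first is Schmid's extension of the Helgason conjecture.

\begin{theorem}[{\cite{Sc}, \cite[Theorem 2.12]{KS}; see also \cite{GKKS}}]\label{schmid}
Let $\pi$ be induced from a finite dimensional representation of a parabolic subgroup of $G$. Let $E^\omega$ be its space of real analytic sections, and $Z$ a $(\mathfrak g,K)$-submodule of its $K$-finite vectors. Then every $(\mathfrak g,K)$-homomorphism $\Psi:Z\to C^\infty(G)$, for the right regular action, has the form $\Psi(v)(g)=\langle f,\pi(g)v\rangle$ with $f\in(E^\omega)'$.
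\end{theorem}

This is the dual form of the cited result. The homomorphisms $\Psi$ form the dual of the minimal globalization of $Z$. The references identify that globalization with the space of analytic vectors, which is the closure of $Z$ in $E^\omega$. The Hahn--Banach theorem then gives $f$.

For the second theorem, let $\cD$ be of non-tube type. Choose a Borel subgroup $B$ of $P_1=K_c\exp\mathfrak p_-$ containing a maximal torus of $K_c$. Then $P_1$ corresponds to a minuscule fundamental weight $\omega$. Let $P_2\supset B$ correspond to $\omega'=-w_0\omega$, and let $W_1,W_2\subset W$ be the Weyl groups of $P_1,P_2$ and $G_c$. The sections of the line bundles $L_\omega$ and $L_{\omega'}$ have bases of extremal weight vectors $x_\tau$ $(\tau\in W/W_1)$ and $y_\sigma$ $(\sigma\in W/W_2)$.

For $w\in W$, let $Y_w\subset G_c/(P_1\cap P_2)$ be the Schubert variety. The section $y_\sigma$ vanishes on $Y_w$ unless $\sigma\le wW_2$. A monomial $x_{\tau_1}\cdots x_{\tau_k}y_{\sigma_1}\cdots y_{\sigma_l}$ is \emph{standard on $Y_w$} if its indices have representatives in $W$ with
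$$
\tilde\tau_1\le\dots\le\tilde\tau_k\le\tilde\sigma_1\le\dots\le\tilde\sigma_l\le w .
$$
For $w=w_0$ we simply say \emph{standard}.

\begin{theorem}[\cite{LS}; see also \cite{Li,BL}]\label{smt}
For $k,l\ge0$, the monomials standard on $Y_w$ form a basis of $H^0(Y_w,L_\omega^k\otimes L_{\omega'}^l)$.
\end{theorem}

\section{The Poisson transform and the Hua operators}

\subsection{The Poisson transform as a matrix coefficient}

A function $F$ on $\cD$ corresponds to the section $\tilde F(g)=\delta(g,0)^\nu F(g0)$ of $E_\nu$. It transforms on the right by the character $\chi(k)=\delta(k,0)^\nu$. Let $X=\Ug\otimes_{\mathcal U(\mathfrak k_c)}\chi$, so that $U\tilde F$ is defined for $U\in X$.

Define a degenerate principal series representation on $S$ by
$$
\pi(g^{-1})\varphi(u)=|\delta(g,u)|^{2\beta}\,\overline{\delta(g,u)}^{\,\nu}\varphi(gu).
$$
By \eqref{hcov}, $\pi(g)1=\delta(g,0)^\nu P_{\lambda,\nu}(g0,\cdot)$. Let $\Pi:X\to R/I$ be the homomorphism $U\mapsto\pi(U)1$. For $F=P_{\lambda,\nu}f$ we obtain
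\begin{equation}\label{coef}
\tilde F(g)=\langle f,\pi(g)1\rangle,\qquad U\tilde F(g)=\langle f,\pi(g)\Pi U\rangle .
\end{equation}
Thus $\ker\Pi$ is the annihilator of the Poisson integrals.

\subsection{The Hua operators}

By the Poincar\'e--Birkhoff--Witt theorem, $U\mapsto(F\mapsto U\tilde F(e))$ identifies $X$ with the distributions supported at $0$, and it preserves order. So \eqref{Hphi} defines an element $\cH_\phi\in X$. The map $\phi\mapsto\cH_\phi$ is a bijection $R\to X$ that takes degree to order and is $K$-equivariant up to $\chi$. If $U\in\Ug$ has principal symbol $\psi\in S(\mathfrak p_c)=R$, then
\begin{equation}\label{symbol}
U\cH_\phi=\cH_{\psi\phi}+\text{terms of lower order}.
\end{equation}
Let $\Gamma:R\to R$ be multiplication by $c_{\bk,\bl}=(\alpha)_\bk(\beta)_\bl$ on $R_{\bk,\bl}$.

\begin{proposition}\label{Gamma}
For every $\phi\in R$ we have $\Pi\cH_\phi=(\Gamma\phi)|_S$.
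\end{proposition}

\pf By \eqref{coef} and \eqref{FK}, for $u\in S$,
$$
\Pi\cH_\phi(u)=\sum_{\bk,\bl}c_{\bk,\bl}\;\phi(\partial)\big[K_\bk(z,u)K_\bl(u,z)\big]_{z=0}.
$$
As a polynomial in $u$, each term lies in the corresponding $R_{\bk,\bl}$. Without the factors $c_{\bk,\bl}$, the sum would be $\phi(\partial)e^{(z|u)+(u|z)}|_{z=0}=\phi(u)$. \eop

\begin{lemma}\label{division}
Let the leading forms of $\phi_1,\dots,\phi_s$ generate an ideal $J$, and let $H$ be a graded subspace with $R=H+J$. Every $U\in X$ of order at most $d$ can be written
$$
U=\cH_\psi+\sum_iU_i\cH_{\phi_i},\qquad \psi\in H,\quad U_i\in\Ug,\quad \operatorname{ord}U_i\le d-\deg\phi_i .
$$
Suppose that $\lambda$ is replaced by $\lambda+2t$, that the $\phi_i$ are the Hua polynomials, and that $U$ is polynomial in $t$. Then $\psi$ and the $U_i$ can be taken polynomial in $t$.
\end{lemma}

\pf Decompose the symbol of $U$ along $H+J$, subtract by means of \eqref{symbol}, and use induction on $d$. For the last assertion, note that neither $X$ nor the leading forms of the Hua polynomials depend on $t$. \eop

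The span of the Hua polynomials always contains $(u|u)-r\alpha\beta$. The corresponding operator is elliptic, so solutions of the Hua system are real analytic.

\begin{remark}\label{compare}\rm
In the tube case, let $E_i\in\mathfrak p_+$ correspond to $e_i$. Since $h(z,z)^{-\beta}=1+\beta(z|z)+\cdots$ and $\sum D(e_i,e_i)=2\eta$, the Hua system reads
$$
\sum_{i,j}E_i\bar E_j\tilde F\otimes D(e_j,e_i)=2\beta(\alpha-\eta)\tilde F=\frac{\lambda^2-(\eta-\nu)^2}{2}\,\tilde F .
$$
Up to the normalization of the operator, this is the equation for $\cH$ in \cite{B}. It is equivalent to its $\mathfrak q_c$-component, where $\mathfrak k=\mathfrak l+\mathfrak q$ is the symmetric decomposition attached to $S$. Indeed, the difference of the two sides is right $K$-equivariant on $G$. If its $\mathfrak q_c$-component vanishes, its values are orthogonal to $\operatorname{Ad}(K)\mathfrak q$, which spans $\mathfrak k=\mathfrak q+[\mathfrak q,\mathfrak q]$.
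\end{remark}

\section{Necessity of the conditions}

\begin{proposition}\label{necessity}
The operators of the Hua system and of \eqref{CR} belong to $\ker\Pi$. The leading forms of the Hua polynomials belong to $I_0$.
\end{proposition}

\pf The polynomials in \eqref{CR} are killed by $\Gamma$, so Proposition \ref{Gamma} applies to them. Next, the following expressions vanish on $S$.

In case (T), $D(u,u)-2$.

In case (I), $uu^*-1$ and the minors of order $b+1$ of $u^*u-1$, since this matrix has rank $b$. By the Cauchy--Binet formula, the minors of order $i$ of $u^*u$ lie in $R^{i,i}$.

In cases (II) and (V), by \eqref{onS},
$$
(u|u)-r,\qquad N_uu-(r-1)u,\qquad N_u^2-\big[(r-2)(\,\cdot\,|u)u+D(u,u)-1\big],
$$
and the conjugate of the second. For the third, use $(u|N_uv)=(r-1)(v|u)$ and $Q(u)N_uv=(v|u)u-Q(u)^2v$.

Each entry of these expressions has the form $\sum_{s\ge0}\phi_s$ with $\phi_s\in R^{i-s,j-s}$. The corresponding Hua polynomial is
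$$
\phi=\sum_s\frac{(\alpha)_{1^i}(\beta)_{1^j}}{(\alpha)_{1^{i-s}}(\beta)_{1^{j-s}}}\,\phi_s ,
$$
where the quotients are read as polynomials in $\alpha,\beta$. Hence $\phi_0\in I_0$ and $\Gamma\phi=(\alpha)_{1^i}(\beta)_{1^j}\sum_s\phi_s\in I$. \eop

\section{The leading forms of the Hua system}

\begin{theorem}\label{leading}
The ideal $I_0$ is generated by the leading forms of the Hua polynomials.
\end{theorem}

Let $I_1\subset I_0$ be the ideal generated by these forms. We must show that $I_0\subset I_1$.

\subsection{Tube domains}

Let $\phi_{kl}(u)=(D(u,u)e_k|e_l)$, and consider the operator
$$
\Omega=\sum_{k,l}\phi_{kl}\,\frac{\partial^2}{\partial u_l\,\partial\bar u_k}
$$
on $R$. Its image lies in $I_1$. Since $(D(e_i,e_j)e_k|e_l)$ is symmetric in $j$ and $l$,
$$
\Omega=\sum_{i,l}u_i\frac{\partial}{\partial u_l}\sum_{j,k}(D(e_i,e_l)e_k|e_j)\,\bar u_j\frac{\partial}{\partial\bar u_k}
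=-\sum_sT^s\otimes T_s
$$
on $\overline\cP\otimes\cP$. Here $T_s,T^s$ are dual bases of $\mathfrak k_c$ for the form $\langle D(v,w),T\rangle=(Tv|w)$, which is a positive multiple of the restriction of the Killing form of $\mathfrak g_c$.

Let $\gamma_1>\dots>\gamma_r$ be the strongly orthogonal roots. As $\cD$ is of tube type, the highest weights of $\overline{\cP_\bk}$ and $\cP_\bl$ are $\mu_1=\sum k_j\gamma_j$ and $\mu_2=-\sum l_{r+1-j}\gamma_j$. Let $C(\mu)$ be the Casimir eigenvalue for the highest weight $\mu$. On a component of $R_{\bk,\bl}$ with highest weight $\mu$, the operator $\Omega$ is the scalar
$$
\tfrac12\big(C(\mu_1)+C(\mu_2)-C(\mu)\big)\ \ge\ -\langle\mu_1,\mu_2\rangle=|\gamma_1|^2\sum_jk_jl_{r+1-j}\ \ge\ 0 .
$$
The first inequality is strict unless $\mu=\mu_1+\mu_2$. Thus $\ker\Omega$ is the sum of the Cartan components for which $k_jl_{r+1-j}=0$ for all $j$. These are pairwise inequivalent and do not vanish on $S$, so $\ker\Omega\cap I=0$. Also $R=\ker\Omega+I_1$, because $\Omega$ is diagonalizable.

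By induction on the degree, any $f\in R$ of degree $d$ can therefore be written
$$
f=\psi+\sum g_{kl}(\phi_{kl}-2\delta_{kl}),\qquad \psi\in\ker\Omega,\quad\deg g_{kl}\le d-2 .
$$
If $f\in I$, then $\psi=0$, and the leading form of $f$ lies in $I_1$. \eop

\subsection{Non-tube domains: a reduction}

Let $I^{i,j}$ be the $K$-module of those $\phi\in R^{i,j}$ that agree on $S$ with an element of $\bigoplus_{s\ge1}R^{i-s,j-s}$. The next lemma is a straightening argument of the kind usual in standard monomial theory; compare the degeneration of the diagonal in \cite{BL}.

\begin{lemma}\label{reduction}
If $\cD$ is not of tube type, the spaces $I^{i,j}$ generate $I_0$.
\end{lemma}

\pf Regard $V$ and $\overline V$ as the big cells of $G_c/P_1$ and $G_c/P_2$ centred at $eP_1$ and $w_0P_2$. Trivialize the bundles there by $x_e=y_{w_0}=1$. The $x_\tau$ become a homogeneous basis of the span of the $h(\cdot,w)$, which is $\bigoplus_j\cP_{1^j}$ by \eqref{FK}. The $y_\sigma$ become a basis of the conjugate space. The degrees of $x_\tau$ and $y_\sigma$ are the coefficients of the noncompact simple root in $\omega-\tau\omega$ and $\sigma\omega'-w_0\omega'$.

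The map $u\mapsto(u,\bar u)$ is $G$-equivariant, and points of $S$ have parabolic stabilizers. So $S$ is Zariski dense in the unique closed orbit $G_c/(P_1\cap P_2)$ of $G_c/P_1\times G_c/P_2$.

Suppose that $x_\tau y_\sigma$ is not standard. Theorem \ref{smt} gives a relation
\begin{equation}\label{straight}
x_\tau y_\sigma-\sum a_{\tau'\sigma'}x_{\tau'}y_{\sigma'}\in I,\qquad a_{\tau'\sigma'}\ne0,
\end{equation}
in which the $x_{\tau'}y_{\sigma'}$ are standard and $\tau'\omega+\sigma'\omega'=\tau\omega+\sigma\omega'$. We claim that every $\sigma'$ exceeds $\sigma$. Take a minimal $\sigma'$, with longest representative $w$, and restrict to $Y_w$. Only the terms of the sum with this $\sigma'$ survive, and they are linearly independent. Hence $y_\sigma\ne0$ on $Y_w$, so $\sigma\le\sigma'$. Equality would force $\tau=\tau'$, which is impossible. This proves the claim.

It follows that $\tau'\omega-\tau\omega=\sigma\omega'-\sigma'\omega'$ is a nonzero sum of positive roots. Hence
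$$
\deg x_\tau-\deg x_{\tau'}=\deg y_\sigma-\deg y_{\sigma'}\ge0 .
$$
So \eqref{straight} has the same degree as $x_\tau y_\sigma$, and its leading form lies in some $I^{i,j}$.

Let $f\in I$ have degree $d$. Write it as a combination of monomials of degree at most $d$, each with $d$ factors $x$ and $d$ factors $y$, by inserting $x_e$ and $y_{w_0}$. Apply Theorem \ref{smt} to the $x$'s and the $y$'s separately, so as to get $\tau_1\le\dots\le\tau_d$ and $\sigma_1\le\dots\le\sigma_d$. This is an identity in $R$. It preserves the weight, and hence the degree, of each part.

If $x_{\tau_d}y_{\sigma_1}$ is standard, then so is the whole monomial: take shortest representatives of the $\tau_i$ and longest ones of the $\sigma_i$. Otherwise apply \eqref{straight} and start again. This does not raise the degree, and it strictly lowers $\sum\sigma_i\omega'$, so the process ends.

We obtain $f$ as a combination of standard monomials plus multiples, of degree at most $d$, of the relations \eqref{straight}. The standard part vanishes on $S$, so it is zero by Theorem \ref{smt}. Taking the parts of degree $d$ proves the lemma. \eop

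\subsection{Proof of Theorem \ref{leading} for non-tube domains}

In each case below, $R^{i,j}$ is multiplicity free. Call one of its irreducible components \emph{new} if it does not vanish on $S$ and its $K$-type occurs in no $R^{i-s,j-s}$ with $s\ge1$. A new component is not contained in $I^{i,j}$. By Lemma \ref{reduction}, it suffices to show that every component is new or lies in $I_1$.

We use the Lefschetz decomposition of $\Lambda^{i,j}_d=\Lambda^i\C^d\otimes\Lambda^j(\C^d)^*$:
$$
\Lambda^{i,j}_d=\bigoplus_s\kappa^s\wedge\operatorname{Prim}^{i-s,j-s},\qquad \max(0,i+j-d)\le s\le\min(i,j).
$$
Here $\kappa$ is the identity tensor. The space $\operatorname{Prim}^{i,j}$ is the kernel of contraction, and is irreducible with highest weight $(1^i,0,\dots,0,(-1)^j)$.

\medskip\noindent\textbf{Case (I).}
Put $q=r+b$. Up to duality of the factors, $R^{i,j}=\Lambda^{i,j}_r\otimes\Lambda^{i,j}_q$, with components indexed by pairs $(s,s')$. Write $u_{A,B}$ for the minor with rows $A$ and columns $B$.

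The components with $s'\ge1$ are spanned by the sums $\sum_c\overline{u_{A,cB}}\,u_{A',cB'}$. Expansion along the column $c$ puts them in the ideal generated by the entries of $uu^*$.

The components with $s\ge b+1$ are spanned by the sums $\sum_{|C|=b+1}\overline{u_{CA,B}}\,u_{CA',B'}$. Expansion along the rows $C$ and the Cauchy--Binet formula put them in the ideal generated by the minors of order $b+1$ of $u^*u$. If such a component has $s'=0$, then $2b+2\le i+j\le q$. Hence $b\le r-2$, and these minors belong to $I_1$.

There remain the components $(s,0)$ with $s\le b$. Their $SU(q)$-type does not occur in the lower spaces. Let $f_1,\dots,f_r$ be the standard basis of $\C^r$. Take $u\in S$ with the following columns: $f_1/\sqrt2,\dots,f_s/\sqrt2$ twice each, $f_{s+1},\dots,f_r$ once each, and $b-s$ zero columns. Choose disjoint sets of $i$ and $j$ columns, each containing one copy of $f_1/\sqrt2,\dots,f_s/\sqrt2$ and no zero column. This is possible because $i+j-s\le r$.

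Being disjoint, the two sets define a primitive element of $\Lambda_q^{i,j}$. Their wedge products give a tensor in $\Lambda^{i,j}_r$ whose $s$-fold contraction is nonzero and primitive. The $s$-th Lefschetz component of this tensor is therefore nonzero. So $(s,0)$ does not vanish at $u$, and it is new.

\medskip\noindent\textbf{A remark on cases (II) and (V).}
The invariant $(N_uu|u)$ is a nonzero multiple of the identity in $R^{2,2}=\operatorname{End}\cP_{1^2}$. Let $\mathfrak k_c$ act on its antiholomorphic variables only. Since $(N_uv|w)$ is symmetric in $v,w$, the results have the form $(N_uu|Tu)$ with $T$ linear, and so lie in $I_1$. Thus $I_1$ contains the image of $\mathfrak k_c$ in $\operatorname{End}\cP_{1^2}$.

\medskip\noindent\textbf{Case (II).}
The entries of $N_u^2$ lie in $I_1$. For $r\ge3$ this holds by definition. For $r=2$ it follows from the remark, as $\mathfrak k_c=\mathfrak{gl}_5$ and $\dim\cP_{1^2}=5$. We have
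$$
R^{i,j}=\Lambda^{2i,2j}_{2r+1},\qquad (N_uv)_{kl}=\sum_{c<d}\Pf_{cdkl}(u)\,\bar v_{cd}.
$$

The components with $s\ge2$ are spanned by the sums $\sum_{c<d}\overline{\Pf_{cdA}}\,\Pf_{cdB}$. Expand $\Pf_{cdB}$ along $c,d$, and use
$$
u_{ck}u_{dl}-u_{cl}u_{dk}=u_{cd}u_{kl}-\Pf_{cdkl}.
$$
This writes $\Pf_{cdB}$ as a combination of $u_{cd}$ and the $\Pf_{cdkl}$, with polynomial coefficients independent of $c,d$. Our sums therefore lie in the ideal generated by $(u|u)$ and the entries of $N_uu$, $\overline{N_uu}$ and $N_u^2$. This ideal is $I_1$.

The types with $s=0,1$ do not occur in the lower spaces, and $s=0$ is the Cartan component. The component $s=1$ exists when $i,j\ge1$ and $i+j\le r+1$. It contains $\sum_c\overline{\Pf_{cA}}\,\Pf_{cB}$ for disjoint $A,B$ of sizes $2i-1$ and $2j-1$. Choose $k\in A$, $l\in B$ and $c_0\notin A\cup B$. Pair off the other $2r-2$ indices so that $A\setminus\{k\}$ and $B\setminus\{l\}$ are unions of pairs. In the standard basis $(f_a)$, consider
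$$
u=f_{c_0}\wedge\frac{f_k+f_l}{\sqrt2}+\sum_{\text{pairs }\{a,a'\}}f_a\wedge f_{a'}\ \in S .
$$
At this point only $c=c_0$ contributes, and the sum equals $\pm\frac12$. So both components are new.

\medskip\noindent\textbf{Case (V).}
Here $r=2$. The spaces $R^{i,0}$ and $R^{0,j}$ are irreducible and new. Under $\operatorname{Spin}(10)$, denoting modules by their dimensions,
$$
R^{1,1}=1+45+210,\qquad R^{1,2}=16+144,\qquad R^{2,2}=1+45+54,
$$
and $R^{2,1}$ is conjugate to $R^{1,2}$. The Cartan components $210$, $144$ and $54$ are new. So is $45\subset R^{1,1}$, the traceless part of $D(u,u)$, because $D(u,u)$ has both eigenvalues $1$ and $2$ on $S$. The components $1\subset R^{1,1}$ and $16$ are given by $(u|u)$ and $N_uu$. Finally $1+45\subset R^{2,2}$ lies in $I_1$ by the remark. \eop

\section{The sufficiency of the conditions}

\subsection{The annihilator of the Poisson kernel}

\begin{lemma}\label{homog}
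The ideal $I_0$ is the sum of its intersections with the spaces $R_{\bk,\bl}$.
\end{lemma}

\pf Let $\psi\in I_0$ be homogeneous of degree $d$. By Theorem \ref{leading}, Proposition \ref{necessity} and \eqref{symbol}, there is $\psi'$ of lower degree with $\cH_{\psi+\psi'}\in\ker\Pi$. Then $\Gamma(\psi+\psi')\in I$, so $\Gamma\psi\in I_0$. Since $I_0$ does not depend on the parameters, it is stable under $\Gamma$ for every $(\alpha,\beta)\in\Z^2$.

The polynomial $(s)_\bk$ determines $\bk$, because
$$
\frac{(s+1)_\bk}{(s)_\bk}=\prod_j\frac{s+k_j-\frac m2(j-1)}{s-\frac m2(j-1)}
$$
and the numbers $k_j-\frac m2(j-1)$ decrease. So the finitely many $c_{\bk,\bl}$ with $|\bk|+|\bl|=d$ take distinct values at some point of $\Z^2$. At that point the $R_{\bk,\bl}$ are the eigenspaces of $\Gamma$ in degree $d$. \eop

Choose a $K$-stable complement $H_{\bk,\bl}$ of $I_0\cap R_{\bk,\bl}$ in $R_{\bk,\bl}$, and put $H=\bigoplus H_{\bk,\bl}$. Then $R=H\oplus I_0$, and hence
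\begin{equation}\label{HI}
R=H\oplus I .
\end{equation}

\begin{proposition}\label{ann}
For all $\lambda$ and $\nu$, the $\Ug$-module $\ker\Pi$ is generated by the operators of the Hua system and of \eqref{CR}. An element of order at most $d$ requires only the generators of order at most $d$.
\end{proposition}

\pf Let $J$ be the ideal generated by the leading forms of the polynomials defining these operators. It contains $I_0$ by Theorem \ref{leading}. By \eqref{ideal}, it also contains every $R_{\bk,\bl}$ with $c_{\bk,\bl}=0$. So $R=H^0+J$, where $H^0$ is the sum of the $H_{\bk,\bl}$ with $c_{\bk,\bl}\ne0$.

Apply Lemma \ref{division} to $U\in\ker\Pi$. By Propositions \ref{necessity} and \ref{Gamma}, the remainder $\psi\in H^0$ satisfies $\Gamma\psi\in I$. But $\Gamma$ is an automorphism of $H^0$, so \eqref{HI} gives $\psi=0$. \eop

\subsection{Proof of Theorem \ref{main}}

Necessity follows from Proposition \ref{necessity} and \eqref{coef}. Conversely, let $F$ satisfy the equations. By Proposition \ref{ann}, $\ker\Pi$ kills $\tilde F$. Hence $\Pi U\mapsto U\tilde F$ is a $(\mathfrak g,K)$-homomorphism from $\Pi(X)$ to $C^\infty(G)$. Theorem \ref{schmid} gives $f\in\cB(S)$ with $\tilde F(g)=\langle f,\pi(g)1\rangle$. By \eqref{coef}, $F=P_{\lambda,\nu}f$. \eop

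\subsection{Proof of Theorem \ref{logs}}

The argument is modelled on the Jantzen filtration. Write $\pi_t$, $\cH^t_\phi$ and $c_{\bk,\bl}(t)=(\alpha+t)_\bk(\beta+t)_\bl$ for the objects attached to $\lambda+2t$. Let $H^i$ be the sum of the $H_{\bk,\bl}$ for which $c_{\bk,\bl}(t)$ vanishes to order exactly $i$ at $t=0$. Ordinary Pochhammer symbols have simple zeros, so $H=H^0\oplus\dots\oplus H^{2r}$.

A solution $F$ of the Hua system is analytic. By Lemma \ref{division}, it is therefore determined by the numbers $\cH_\psi F(e)$, $\psi\in H$.

Let $f\in\cB^j$. Then $t^{-j}P_{\lambda+2t,\nu}f\to P^{(j)}f$ in $C^\infty(\cD)$, so $P^{(j)}f$ solves the Hua system. By \eqref{coef} and Proposition \ref{Gamma},
\begin{equation}\label{limit}
\cH_\psi P^{(j)}f(e)=\lim_{t\to0}t^{-j}c_{\bk,\bl}(t)\langle f,\psi\rangle,\qquad\psi\in H_{\bk,\bl}\subset H^i .
\end{equation}
If $i<j$, the existence of the limit forces $\langle f,\psi\rangle=0$. Thus \eqref{limit} vanishes for $i\ne j$, and for $i=j$ it is a nonzero multiple of $\langle f,\psi\rangle$. So $f\in\cB^{j+1}$ exactly when $f$ also kills $H^j$. By induction,
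\begin{equation}\label{Bj}
\cB^j=\{f\in\cB(S):\ f\text{ kills }H^0+\dots+H^{j-1}\}.
\end{equation}
In particular $\cB^{2r+1}=0$, by \eqref{HI}.

Hyperfunctions on $S$ are the series of $K$-isotypic components with subexponential growth. So each $f_j$ is a hyperfunction, $f_j\in\cB^j$, and $f=\sum f_j$. If $\sum P^{(j)}f_j=0$, then \eqref{limit} shows that $f_j$ kills $H^j$. Hence $f_j\in\cB^{j+1}$, and $f_j=0$. This proves injectivity. Equivariance is clear.

Now let $F$ solve the Hua system. Reducing $\pi_t$ modulo $t^{2r+1}$ gives a representation on functions $S\to\C[t]/(t^{2r+1})$. It is induced from a finite dimensional representation of $P_\Xi$. Let $Z$ be the $\Ug[t]$-submodule generated by $1$, and define
$$
\Psi\big(\pi_t(U(t))1\big)=U(0)\tilde F,\qquad U(t)\in X[t].
$$

To see that $\Psi$ is well defined on $Z$, use Lemma \ref{division} to write
$$
U(t)=\cH^t_{\psi(t)}+\sum U_i(t)\cH^t_{\phi_i(t)},
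$$
where $\psi(t)\in H[t]$ and the $\phi_i(t)$ are the Hua polynomials. Then $\pi_t(U(t))1=\sum c_{\bk,\bl}(t)\psi_{\bk,\bl}(t)|_S$. If this is divisible by $t^{2r+1}$, then $\psi(0)=0$, by \eqref{HI} and because no $c_{\bk,\bl}(t)$ vanishes to order greater than $2r$. Hence $U(0)\tilde F=0$.

Theorem \ref{schmid} represents $\Psi$ by a functional $\sum t^j\varphi_j\mapsto\sum\langle f^{(j)},\varphi_j\rangle$ with $f^{(j)}\in\cB(S)$. Applied to the vector $1$, this gives $F=\sum P^{(j)}f^{(j)}$.

For $\psi\in H_{\bk,\bl}\subset H^i$ we have $c_{\bk,\bl}(t)\psi\in Z$, and hence $t^i\psi\in Z$. Since $\Psi$ kills $tZ$, we get $\langle f^{(j)},\psi\rangle=0$ for $j>i$. So $f^{(j)}\in\cB^j$ by \eqref{Bj}. Replacing $f^{(j)}$ by its projection on $\cB^j\ominus\cB^{j+1}$ does not change $P^{(j)}f^{(j)}$. This proves surjectivity. \eop

\noindent\textbf{Proof of Corollary \ref{bij}.}
By \eqref{coef} and analyticity, the kernel is the annihilator of $\Pi(X)=(\Gamma R)|_S$. By Theorem \ref{logs}, injectivity and surjectivity are both equivalent to $\cB^1=0$, that is, to $H=H^0$. This holds if neither $\alpha$ nor $\beta$ is singular. Conversely, the generators of $I_0$ have positive degree in both $u$ and $\bar u$, so all $H_{\bk,0}$ and $H_{0,\bl}$ are nonzero. Hence $H\ne H^0$ if $\alpha$ or $\beta$ is singular. \eop

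\section{The order of the equations}

We prove Corollary \ref{order}. Suppose that a differential operator of order less than $d$ kills all Poisson integrals. Its value at $g0$ has the form $F\mapsto U\tilde F(g)$, with $U\in X$ of order less than $d$, and $U\in\ker\Pi$ by \eqref{coef}. By Proposition \ref{ann}, it is enough to find a function that satisfies all our equations of order less than $d$ and is not a Poisson integral.

\medskip\noindent\textbf{Case (i).}
Put $k=b+1$ and $q=r+b$, so that $2k\le q$. Let $\varpi$ be the orthogonal projection of $\C^q$ onto the span of the vectors $f_i+f_{k+i}$, $1\le i\le k$, where $(f_i)$ is the standard basis. Set
$$
F(z)=\det(1-zz^*)^k\det(1-z\varpi z^*)^{-k}.
$$
Let $SU(r,q)$ act on the row space of $(1\ \ z)$. Then, for every $g\in G$,
$$
\Phi(z):=h(z,z)^{-k}F(gz)=\det(A+zC-Bz^*-zEz^*)^{-k},
$$
where $\left(\begin{smallmatrix}A&B\\C&E\end{smallmatrix}\right)$ is conjugate to $\operatorname{diag}(1_r,\varpi)$ and $A$ is invertible. This matrix is an idempotent of trace $r+k$. Hence $BC=A-A^2$ and $\operatorname{tr}(E-CA^{-1}B)=k$. Differentiation shows that $\Phi(0)^{-1}\sum_c\partial_{z_{ic}}\partial_{\bar z_{jc}}\Phi(0)$ is the $(j,i)$ entry of
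$$
-k^2A^{-1}BCA^{-1}+k\operatorname{tr}(E-CA^{-1}B)A^{-1}=k^2\,1_r .
$$
So $F$ satisfies the second order equations.

The holomorphic part of the Taylor series of $\Phi$ is a multiple of $\det(1+zCA^{-1})^{-k}$. By \eqref{FK} it has no component in $\cP_{1^{k+1}}=\cP_{\bk(k)}$. The antiholomorphic part is similar. So $F$ satisfies \eqref{CR}.

Finally, take $g=e$ and the minor with rows $1,\dots,k$ and columns $k+1,\dots,2k$, which does not involve $x$. Then $\Phi=\det(1-ww^*)^{-k}$, where $w_{ci}=(z_{ci}+z_{c,k+i})/\sqrt2$ for $i\le k$. On functions of $w$, the operator attached to this minor is
$$
2^{-k}\sum_{|M|=k}\det(\partial_w)_M\det(\partial_{\bar w})_M ,
$$
where $M$ runs through the sets of $k$ rows. By \eqref{FK}, its value on $\Phi$ at $0$ is a positive multiple of $(k)_{1^k}=k!$. So $F$ is not a Poisson integral.

\medskip\noindent\textbf{Case (ii).}
Here $m=4$, $b=2$ and $\eta=2r+1$. Write spectral parameters in the basis of long positive restricted roots, in increasing order, so that $\rho_j=2j-\frac12$. By Helgason's criterion (\cite{He}; see \cite[Section 2]{OS}), the Poisson transform from the Furstenberg boundary with parameter $\mu$ is injective if all the numbers $\mu_j+\frac{b+1}2$ and $\mu_j\pm\mu_i+\frac m2$ $(i<j)$ are positive. This applies to
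$$
\mu=\rho-3(0,1,\dots,1)=(\tfrac32,\tfrac12,\tfrac52,\dots,2r-\tfrac72).
$$

The principal series with this parameter contains a degenerate principal series on the manifold
$$
S'=U(2r+1)/(Sp(r-1)\times U(3))
$$
of tripotents of rank $r-1$. Let $\mathcal E$ be its Poisson image. As in \eqref{coef}, the annihilator of $\mathcal E$ in $X$ is the kernel of a homomorphism $\Pi'$ from $X$ to functions on $S'$.

Poisson integrals from $S$ have the parameter $\rho+(\beta-\eta)(1,\dots,1)=\rho-3(1,\dots,1)$, which differs from $\mu$ by one sign change. So invariant differential operators have the same eigenvalues on both spaces. In particular, the Laplacian $\Delta=\sum E_i\bar E_i$ has the eigenvalue $r\beta(\alpha-\eta)\ne0$, and $\mathcal E$ satisfies the second order equation.

The module $\cP_{\bk(\alpha)}=\cP_{1^r}$ and its dual have no vector fixed by $Sp(r-1)\times U(3)$. So $\Pi'$ kills the operators \eqref{CR}.

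Let $\Theta_i$ be the operators attached to the coordinates of $N_uu-(r-1)\alpha(\beta-2)u$. They transform under $K$ like the $\bar E_i$. This $K$-type occurs once in $L^2(S')$, and $\Pi'\bar E_i\neq0$ because $\Pi'\Delta\ne0$. Hence $\Pi'\Theta_i=c\,\Pi'\bar E_i$ for a constant $c$. The invariant operator $\sum E_i\Theta_i$ lies in $\ker\Pi$, and therefore in $\ker\Pi'$. Thus $c\,\Pi'\Delta=0$, and $c=0$. The other third order equations are treated in the same way. So $\mathcal E$ satisfies all our equations of order at most three.

Consider the $K$-type $\operatorname{Prim}^{2,2}=\Lambda^{2,2}_{2r+1}\ominus\Lambda^{1,1}_{2r+1}$. Under $Sp(r-1)\times U(3)$, the modules $\Lambda^2\C^{2r+1}$ and $\C^{2r+1}$ have four and two inequivalent components. Under $Sp(r)\times U(1)$, the stabilizer of a point of $S$, they have three and two. So this $K$-type occurs $4-2=2$ times in $\mathcal E$, but only $3-2=1$ time in $L^2(S)$. Some element of $\mathcal E$ is therefore not a Poisson integral from $S$. \eop

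\begin{thebibliography}{99}
\bibitem{BV} N. Berline, M. Vergne, \'Equations de Hua et noyau de Poisson, Lecture Notes in Math. 880, Springer, 1981, 1--51.
\bibitem{B} A. Boussejra, The Hua operators on homogeneous line bundles over bounded symmetric domains of tube type, arXiv:1110.0199.
\bibitem{BL} M. Brion, V. Lakshmibai, A geometric approach to standard monomial theory, Represent. Theory 7 (2003), 651--680.
\bibitem{CL} R.-Y. Chen, S. Liu, Boundary rigidity of line-bundle Shilov--Poisson transforms on bounded symmetric domains, arXiv:2610.08039.
\bibitem{EO} F. El Wassouli, D. Oukacha, Hua operators on homogeneous line bundles over non-tube type bounded symmetric domains, Differential Geom. Appl.
\bibitem{FK} J. Faraut, A. Kor\'anyi, Function spaces and reproducing kernels on bounded symmetric domains, J. Funct. Anal. 88 (1990), 64--89.
\bibitem{GKKS} H. Gimperlein, B. Kr\"otz, J. Kuit, H. Schlichtkrull, A Paley--Wiener theorem for Harish-Chandra modules, arXiv:2010.04464.
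\bibitem{He} S. Helgason, A duality for symmetric spaces with applications to group representations II, Adv. Math. 22 (1976), 187--219.
\bibitem{H} L. K. Hua, Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains, Amer. Math. Soc., 1963.
\bibitem{JK} K. Johnson, A. Kor\'anyi, The Hua operators on bounded symmetric domains of tube type, Ann. of Math. 111 (1980), 589--608.
\bibitem{KS} M. Kashiwara, W. Schmid, Quasi-equivariant $\mathcal D$-modules, equivariant derived category, and representations of reductive Lie groups, Progr. Math. 123, Birkh\"auser, 1994, 457--488.
\bibitem{Ko} A. Kor\'anyi, Poisson transforms for line bundles from the Shilov boundary to bounded symmetric domains, Progr. Math. 306, Birkh\"auser, 2013.
\bibitem{KZ1} K. Koufany, G. Zhang, Hua operators and Poisson transform for bounded symmetric domains, J. Funct. Anal. 236 (2006), 546--580.
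\bibitem{KZ2} K. Koufany, G. Zhang, Hua operators, Poisson transform and relative discrete series on line bundle over bounded symmetric domains, arXiv:1105.3806.
\bibitem{LS} V. Lakshmibai, C. S. Seshadri, Geometry of $G/P$ V, J. Algebra 100 (1986), 462--557.
\bibitem{La} M. Lassalle, Les \'equations de Hua d'un domaine born\'e sym\'etrique du type tube, Invent. Math. 77 (1984), 129--161.
\bibitem{Li} P. Littelmann, Contracting modules and standard monomial theory for symmetrizable Kac--Moody algebras, J. Amer. Math. Soc. 11 (1998), 551--567.
\bibitem{Lo} O. Loos, Bounded Symmetric Domains and Jordan Pairs, University of California, Irvine, 1977.
\bibitem{OS} T. Oshima, N. Shimeno, Boundary value problems on Riemannian symmetric spaces of the noncompact type, arXiv:1011.1314.
\bibitem{Sc} W. Schmid, Boundary value problems for group invariant differential equations, Ast\'erisque, hors s\'erie (1985), 311--321.
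\bibitem{Sh} N. Shimeno, Boundary value problems for the Shilov boundary of a bounded symmetric domain of tube type, J. Funct. Anal. 140 (1996), 124--141.
\bibitem{U} H. Upmeier, $K$-invariant Hilbert modules and singular vector bundles on bounded symmetric domains, arXiv:2204.12444.
\end{thebibliography}

\end{document}
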